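\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\Proof{\medskip\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\medskip}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\fg{\mathfrak{g}}

\begin{document}
\title[String $K$-theory of $\H P^\ell$]{Half great circles and the string
$K$-theory of quaternionic projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kriz and Westerland which computes
the ring $K^\tau_*(L\H P^\ell)$. The loops which lift to closed loops in
$S^{4\ell+3}$ contribute a truncated polynomial ring. The remaining loops
impose one relation, which is represented by an explicit map from
$\C P^{2\ell+1}$. Its two coefficients are given by the Chebyshev recursion
and the Poincar\'e-Hopf theorem.
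\end{abstract}
\maketitle

The loop product of Chas and Sullivan \cite{cs} was extended to generalized
homology by Cohen and Jones \cite{cj}, and to twisted $K$-homology by Kriz
and Westerland \cite{kw}. The main computation of \cite{kw} (Theorem 18, in
Section 5.4) determines the resulting ring for $\H P^\ell$. At a twisting
$m\neq0$, it has two generators $y,t$, subject to $y^{\ell+1}=0$ and
\begin{equation}\label{erel}
\sigma^{m-1}(y)=(\ell+1)y^\ell t.
\end{equation}
The left side of \eqref{erel} is the relation in the Verlinde algebra of
$Sp(1)$. The right side is a relation in the ordinary loop homology of
$\H P^\ell$.

\vspace{3mm}
The proof in \cite{kw}, which is the only one we know, finds the two sides
separately. The left side comes from the theorem of Freed, Hopkins and
Teleman \cite{fht} and the twisted completion theorem, by a comparison of
Serre spectral sequences. A spectral sequence of Cohen-Jones-Yan type
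\cite{cjy} gives the generators. The right side is then extracted from the
ordinary loop homology ring, using the differentials $d_3$ and $d_5$ of the
twisted Atiyah-Hirzebruch spectral sequence and a divisibility argument.

We will replace all of these steps by the exact sequence of one pair. The
two sides of \eqref{erel} turn out to be the two coordinates of a single
cycle in a sphere bundle over $\H P^\ell$. We find one by projecting to the
base, and the other by intersecting with a section. No differentials or
extension problems arise, and no result of \cite{kw} or \cite{fht} is used.

\vspace{3mm}
The argument draws on two earlier ideas. The first is the Mayer-Vietoris
computation of the twisted equivariant $K$-theory of $SU(2)$, described by
Freed \cite{freed} (see also \cite{mein}). We carry out its analogue over the
homology of a loop space. The second is the view of the loop product as a
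fiberwise Pontrjagin product \cite{ck,crabb,gs}. The use of half great circles
as cycles in a loop space is classical \cite{milnor}, and Meier \cite{meier}
constructed manifold generators for the untwisted homology of $L\H P^\ell$.
Our contribution is the cycle representing \eqref{erel} and its evaluation.

\vspace{3mm}
Section \ref{s1} fixes conventions and states the theorem. In Section
\ref{s2} we set up the exact sequence, and in Section \ref{s3} we compute its
boundary map. Section \ref{s4} records two by-products. The Appendix recalls
why the formal properties of the product hold.

\section{The loop product for $\H P^\ell$}\label{s1}

\subsection{Recollections}
Let $\ell\geq1$, $G=Sp(1)$, $S=S^{4\ell+3}\subset\H^{\ell+1}$ and
$M=S/G=\H P^\ell$, where $G$ acts on the right. All $K$-groups are
$\Z/2$-graded. Let $x$ be the class of the bundle $S\times_G\C^2$, and put
$y=x-2$. Then
$$R:=K^0(M)=\Z[y]/(y^{\ell+1}),\qquad K^1(M)=0.$$
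Since $M$ is $3$-connected, every vector bundle on it is spin. Thus $M$, and
the disk and sphere bundles over it, have fundamental classes in
$K$-homology. We identify $K_0(M)$ with $R$ by Poincar\'e duality. The class
of a point is $\pm y^\ell$, as it generates the kernel of
$R\to K^0(\H P^{\ell-1})$. We give sphere bundles the boundary orientation,
so their fundamental classes push forward to $0$ in $K_*(M)$.

A twisting of $X$ is a map $X\to K(\Z,3)$, and an isomorphism of twistings is
a homotopy. We use three standard facts (see the Appendix). Here $X'$ is a
bundle and $(X,B)$ a pair of bundles over $M$, with twistings $\tau'$ and
$\tau$. Restriction to a fiber, denoted by $\rho$, means the umkehr map for
the inclusion of that fiber.

\begin{enumerate}
\item[(a)] Two isomorphisms between the same twistings differ by a line
bundle, and the induced maps differ by the cap product with it. In
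particular, on a $2$-connected space there is no choice.
\item[(b)] The cross product followed by the umkehr map of the diagonal of
$M$ is a natural, associative, $R$-bilinear pairing
$$K_*^{\tau'}(X')\otimes K_*^\tau(X,B)\to
K_*^{(\tau',\tau)}(X'\times_MX,\,X'\times_MB).$$
It commutes with boundary maps, and $\rho$ carries it to the cross product
of the fibers.
\item[(c)] (Leray-Hirsch.) Homogeneous elements of $K_*^\tau(X,B)$ which
restrict to a $\Z$-basis on a fiber form an $R$-basis.
\end{enumerate}

The {\em loop product} on $K^\tau_*(LM)$ is the pairing (b) followed by
concatenation. This uses the isomorphism $concat^*\tau\cong(\tau,\tau)$ on
$LM\times_MLM$, which is unique by (a).

\subsection{The theorem}
Define polynomials $\sigma^k(y)$, for all $k\in\Z$, by
\begin{equation}\label{echeb}
\sigma^{-1}=0,\qquad\sigma^0=1,\qquad
(y+2)\sigma^k=\sigma^{k+1}+\sigma^{k-1}.
\end{equation}
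Then $\sigma^{k-1}(0)=k$ and $\sigma^{-k-1}=-\sigma^{k-1}$. Let
$\tau\in H^3(LM)\cong H^3(\Omega M)\cong\Z$ be the twisting transgressed from
$m\in\Z\cong H^4(M)$. It is $m$ times a generator.

\begin{theorem}[Kriz-Westerland]\label{tmain}
If $m\neq0$, then $K_1^\tau(L\H P^\ell)=0$, and there are ring isomorphisms
\begin{align*}
K_0^\tau(L\H P^\ell)&\cong
\Z[t,y]/(y^{\ell+1},\,\sigma^{m-1}(y)-(\ell+1)y^\ell t)\\
&\cong\prod_{p|m}\Z_p[t,y]/(y^{\ell+1},\,\sigma^{m-1}(y)-(\ell+1)y^\ell t).
\end{align*}
\end{theorem}

The proof will be completed in Section \ref{s3}, after four lemmas.

\section{Loops which lift to the sphere}\label{s2}

\subsection{A model}
Consider the Moore paths in $S$ whose two ends lie in the same $G$-orbit. Let
$\cL$ be the space of these paths modulo $G$, and let $\cN\subset\cL$ be the
subspace of closed paths. Both are bundles of monoids over $M$: to
concatenate, translate the second path by $G$ so that it starts where the
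first one ends. The fiber $\cL_v$ over $[v]$ consists of the paths from $v$
to $vG$. It is the homotopy fiber of $vG\to S$, so projecting paths to $M$ is
a fiberwise equivalence $\cL\to LM$. This map respects concatenation, and we
may use $\cL$ in place of $LM$.

Writing the endpoint of $\gamma\in\cL_v$ as $v\,h(\gamma)$, we get a fibration
$$\Omega S\to\cL_v\overset{h}{\to}G,$$
whose fiber over $1$ is the fiber of $\cN$. As $\Omega S$ is $5$-connected,
$\tau|_{\cL_v}$ is the pullback of $m$ times a generator of $H^3(G)$.

The space $\cN$ is $3$-connected, so $\tau$ is trivial on it. All fiber
products of $\cL$ and $\cN$ over $M$ are $2$-connected, so by (a) the
trivialization is compatible with concatenation. Put $A=K_*(\cN)$, with the
untwisted loop product. By (b), we have an exact sequence of left $A$-modules
\begin{equation}\label{eles}
\cdots\to K^\tau_{*+1}(\cL,\cN)\overset{\partial}{\to}A\to K^\tau_*(\cL)
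\to K^\tau_*(\cL,\cN)\to\cdots,
\end{equation}
in which $A\to K_*^\tau(\cL)$ is a ring homomorphism.

\subsection{Two families of paths}
We have $TS/G=TM\oplus\fg$, where $\fg=S\times_G\mathrm{Im}\,\H$ consists of
the vertical vectors $vu$, $u\in\mathrm{Im}\,\H$. Let $Z$ be the unit sphere
bundle of $TM\oplus\fg$, let $D$ be the unit disk bundle of $\fg$, and let
$$i:Q=\partial D\to Z$$
be the inclusion. Choose a vector field $\theta$ on $M$ with nondegenerate
zeros, and a section of $\fg$ which is nonzero at these finitely many points.
Their sum, normalized, is a section $\xi$ of $Z$. We also regard $\xi$ as a
$G$-invariant unit vector field on $S$.

For a unit vector $w\in T_vS$, let
$$c_w(s)=v\cos s+w\sin s,\qquad 0\leq s\leq\pi,$$
be the half great circle from $v$ to $-v$, and let $\bar c_w$ be its reverse.
For $u\in\mathrm{Im}\,\H$ with $|u|\leq1$, let $d_{v,u}(s)=-v\exp(-su)$,
$0\leq s\leq\pi$. Define maps over $M$ by
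$$j:Z\to\cN,\quad j(w)=c_{\xi(v)}*\bar c_w,\qquad\qquad
\phi:D\to\cL,\quad\phi(vu)=c_{\xi(v)}*d_{v,u}.$$
Both formulas are $G$-equivariant. If $|u|=1$, then $d_{v,u}=\bar c_{vu}$.
Hence
\begin{equation}\label{ekey}
\phi|_Q=j\circ i,
\end{equation}
and $\phi$ is a map of pairs $(D,Q)\to(\cL,\cN)$.

\begin{lemma}\label{lA}
We have $j_*\xi_*[M]=1$, and $A=R[t]$ with $t=j_*[Z]$. In particular, $A$ is
commutative and even.
\end{lemma}

\Proof
The loops $c_\xi*\bar c_\xi$ shrink to the constant loops, which gives the
first claim. The paths $c_w$ are the meridians of $S$, so on a fiber $j$ is
adjoint to a map $\Sigma S^{4\ell+2}\to S$ of degree $\pm1$. By James'
theorem \cite{james}, $\Omega S$ is then equivalent to the free monoid on the
based space $S^{4\ell+2}$, so that $K_*(\Omega S)=\Z[\rho(t)]$. By (b) and
(c), the powers of $t$ form an $R$-basis of $A$, and $R$ is central.
\qed

Since $D$ is $3$-connected, $\phi^*\tau$ has a unique trivialization. Using
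it, we obtain a class
$$\omega=\phi_*[D]\in K_1^\tau(\cL,\cN).$$

\begin{lemma}\label{lrel}
$K^\tau_*(\cL,\cN)$ is the free $A$-module on $\omega$.
\end{lemma}

\Proof
On a fiber, $h\phi$ is the map $u\mapsto-\exp(-\pi u)$. This is a
characteristic map $(D^3,S^2)\to(G,1)$ for the cell $G-\{1\}$. It is covered
by the map
\begin{equation}\label{ewang}
\Omega S\times(D^3,S^2)\to(\cL_v,\Omega S),\qquad
(\alpha,u)\mapsto\alpha*\phi(vu).
\end{equation}
For each $u$, this is a homotopy equivalence from $\Omega S$ to a fiber of
$h$, since it appends a fixed path. Therefore, as in the construction of the
Wang sequence, $\cL_v$ is obtained up to homotopy by attaching
$\Omega S\times D^3$ to $\Omega S$ along $\Omega S\times S^2$. By excision,
\eqref{ewang} induces an isomorphism in twisted $K$-homology.

The twisting on the source is trivial, so its homology has the basis
$\rho(t)^n\times[D^3]$, $n\geq0$. By (b), these classes map to
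$\rho(t^n\omega)$. By (c), the classes $t^n\omega$ form an $R$-basis.
\qed

\section{The relation}\label{s3}

By the last two lemmas, \eqref{eles} reduces to
\begin{equation}\label{efour}
0\to K_1^\tau(\cL)\to R[t]\overset{\cdot\partial\omega}{\longrightarrow}R[t]
\to K_0^\tau(\cL)\to0.
\end{equation}
It remains to find $\partial\omega$.

The group $G$ acts transitively on the unit imaginary quaternions with
stabilizer $U(1)$, so $Q=S/U(1)=\C P^{2\ell+1}$. Let $q:Q\to M$ be the
projection and let $\lambda=S\times_{U(1)}\C$. Every line bundle on $Q$ is a
power of $\lambda$. Moreover, $\lambda$ has degree $\pm1$ on the fibers of
$q$, and $q^*x=\lambda+\lambda^{-1}$. Put
$$\beta_k=i_*(\lambda^k\cap[Q])\in K_0(Z).$$

\begin{lemma}\label{lbd}
We have $\partial\omega=j_*\beta_k$, where $k=\pm m$.
\end{lemma}

\Proof
The twisting $\phi^*\tau$ has two trivializations over $Q$, one restricted
from $D$ and one pulled back from $\cN$. They differ by some $\lambda^k$.
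Since $\partial[D]=[Q]$, (a) and \eqref{ekey} give
$\partial\omega=j_*\beta_k$.

The trivialization over $\cN$ lifts $\tau$ to a class in $H^3(\cL,\cN)$,
whose pullback to $H^3(D,Q)$ is, up to sign, the coboundary of
$c_1(\lambda^k)$. Restrict to a fiber. There the lifted class is the pullback
by $h$ of $m$ times a generator of $H^3(G,1)$, because
$H^3(\cL_v,\Omega S)\cong H^3(\cL_v)$. As $h\phi$ has degree $\pm1$, we get
$k=\pm m$.
\qed

\begin{lemma}\label{lcoord}
There is a unit $\varepsilon\in R$ such that, for all $k\in\Z$,
$$\beta_k=\varepsilon\,\sigma^{k-1}(y)\,\xi_*[M]\pm(\ell+1)y^\ell\,[Z].$$
\end{lemma}

\Proof
The classes $\xi_*[M]$ and $[Z]$ restrict to a basis of $K_*(S^{4\ell+2})$.
By (c), we may write $\beta_k=a_k\,\xi_*[M]+b_k\,[Z]$ with $a_k,b_k\in R$.

To find $a_k$, push forward to $M$. This kills $[Z]$, so
$$a_k=q_*(\lambda^k\cap[Q]).$$
Now $a_0=0$, since $Q$ bounds $D$, and the projection formula gives
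$xa_k=a_{k+1}+a_{k-1}$. Comparing with \eqref{echeb}, we see that
$a_k=a_1\sigma^{k-1}(y)$. The restriction of $a_1$ to a point is
$$\langle\lambda,[S^2]\rangle=\langle\lambda-1,[S^2]\rangle=\pm1,$$
since $\lambda-1$ generates $\widetilde K^0(S^2)$. As $y$ is nilpotent,
$\varepsilon=a_1$ is a unit.

To find $b_k$, intersect with the opposite section $\eta=-\xi$. The umkehr
map $\eta^!:K_0(Z)\to K_0(M)$ is $R$-linear and sends $[Z]$ to $[M]$. It
kills $\xi_*[M]$, because $\xi$ and $\eta$ are disjoint. Thus
$b_k=\eta^!\beta_k$. The submanifold $Q\subset Z$ is cut out transversally by
the vanishing of the $TM$-component, and the $TM$-component of $\eta$ is
$\theta$ times a negative function. So $\eta$ meets $Q$ transversally,
exactly over the zeros of $\theta$. Up to one overall sign, the intersection
signs are the indices of these zeros. Since $\lambda^k$ has rank $1$, the
Poincar\'e-Hopf theorem gives
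$$b_k=\pm\chi(M)\,[pt]=\pm(\ell+1)y^\ell.$$
\qed

\noindent{\it Proof of Theorem \ref{tmain}.}
Apply $j_*$ to the formula of Lemma \ref{lcoord}. By Lemmas \ref{lA} and
\ref{lbd}, and since $\sigma^{-m-1}=-\sigma^{m-1}$,
$$\partial\omega=\pm\varepsilon\,\sigma^{m-1}(y)\pm(\ell+1)y^\ell t.$$
Any unit of $R$ multiplies $y^\ell$ by $\pm1$. Hence, after replacing $t$ by
$-t$ if necessary, $\partial\omega$ is a unit multiple of
$$f=\sigma^{m-1}(y)-(\ell+1)y^\ell t.$$

Since $f\equiv m$ modulo $y$, multiplication by $f$ on
$R[t]=\bigoplus_{n=0}^\ell\Z[t]y^n$ is triangular, with $m$ on the diagonal.
It is therefore injective. By \eqref{efour}, $K_1^\tau(\cL)=0$, and the ring
homomorphism $R[t]\to K_0^\tau(\cL)$ is onto with kernel $(f)$. This is the
first isomorphism.

In $R[t]/(f)$, the integer $m$ is a multiple of $y$, so $m^{\ell+1}=0$. This
ring is thus unchanged by tensoring with $\prod_{p|m}\Z_p$, which is the
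second isomorphism.
\qed

\section{Concluding remarks}\label{s4}

The hypothesis $m\neq0$ was used only in the last two paragraphs. For $m=0$,
the sequence \eqref{efour} gives
$$K_0(L\H P^\ell)\cong\Z[t,y]/(y^{\ell+1},(\ell+1)y^\ell t),\qquad
K_1(L\H P^\ell)\cong\Z[t,y]/(y^\ell).$$
These have the same form as the even and odd parts of the ordinary loop
homology of $\H P^\ell$ (see \cite{cm,kw}).

\vspace{3mm}
The argument also applies to the Gruher-Salvatore space
$Y(\ell,1)=S\times_GG$, where $G$ acts on itself by conjugation. Replace
$(\cL,\cN)$ by $(Y(\ell,1),M)$, with $M$ embedded as the identity section,
and replace $\phi$ by $h\phi$. Then $A$ becomes $R$ and $\partial\omega$
becomes $a_{\pm m}$. For $m\neq0$ we obtain
$$K_0^\tau(Y(\ell,1))\cong\Z[y]/(y^{\ell+1},\sigma^{m-1}(y)).$$
For $m\geq3$, this is the Verlinde algebra of $Sp(1)$ at level $m-2$, modulo
the $(\ell+1)$-st power of its augmentation ideal. Thus the description of
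this ring in \cite{kw}, which is an input to the original proof, follows
from the same cycle.

\section{Appendix: Foundations}

Facts (a), (b) and (c) are formal, and (b) and (c) hold over any closed
connected spin manifold, with $R$ its $K$-theory. For twisted $K$-homology as
a multiplicative homology theory on spaces over $K(\Z,3)$, see \cite{abg,ms}.
Fact (a) is part of its construction: the loop space
$\Omega K(\Z,3)=\C P^\infty$ acts on $K$ by tensoring with line bundles.

For (b) and (c), let $\mathcal E$ be the parametrized $K$-module over $M$
whose fiber at a point is the twisted $K$-homology spectrum of the
corresponding fiber of $(X,B)$. Its homology is $K^\tau_*(X,B)$. Poincar\'e
duality for parametrized spectra \cite[Section 4]{ck} states that, over a
closed manifold, the homology of $\mathcal E$ twisted by $-TM$ is naturally
equivalent to the spectrum of sections of $\mathcal E$. Under this
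equivalence, the umkehr map for a submanifold is restriction of sections.
Since $M$ is spin and even-dimensional, we obtain
$$K_*^\tau(X,B)\cong\pi_*\Gamma(M;\mathcal E).$$
In these terms $\rho$ is evaluation at a point, and the pairing in (b) is the
pointwise cross product of sections. The properties listed in (b) are
therefore inherited from the cross product.

For (c), the given elements define a map to $\mathcal E$ from a constant
parametrized module, whose fiber is a wedge of suspensions of $K$. The map is
an equivalence on one fiber, hence on every fiber, hence on sections. Since
$M$ is a finite complex, taking sections commutes with wedges. So
$\pi_*\Gamma(M;\mathcal E)$ is the free $R$-module on the given elements.

\end{document}
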